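\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\K}{\mathcal K}
\newcommand{\cC}{\mathcal C}
\newcommand{\cN}{\mathcal N}
\newcommand{\cE}{\mathcal E}
\newcommand{\fm}{\mathfrak m}
\newcommand{\sA}{\mathsf A}
\newcommand{\sS}{\mathsf S}
\newcommand{\sT}{\mathsf T}
\newcommand{\e}{\varepsilon}
\newcommand{\p}{\partial}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\jb}[1]{\langle #1\rangle}

\begin{document}

\title[Nonsymmetric and anisotropic wave equations]
{Global existence of nonsymmetric and of anisotropic wave equations in exterior domains}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

We prove that small solutions of nonrelativistic wave systems with a null condition exist globally outside an obstacle. For distinct wave speeds, we show that the nonlinearity need be neither symmetric nor quasilinear. We also allow each component to have its own anisotropic light cone, and for symmetric systems these cones may cross or touch.

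Let $\K\subset\{|x|<1\}$ be a smooth compact obstacle, possibly empty, with connected exterior $\Omega=\R^3\setminus\K$. Consider
\begin{equation}\label{main}
\begin{cases}
\Box u=F(u,u',u''),\quad (t,x)\in\R_+\times\Omega,\\
u|_{\p\K}=0,\qquad u(0,\cdot)=f_0,\quad \p_tu(0,\cdot)=f_1.
\end{cases}
\end{equation}
Here $u=(u^1,\dots,u^D)$, primes denote space-time derivatives, and
$$\Box=(\Box_1,\dots,\Box_D),\qquad \Box_I=\p_t^2-\sum_{j,k=1}^3a_I^{jk}\p_j\p_k,$$
where the $a_I$ are constant, symmetric, positive definite matrices. We set $g_I=\operatorname{diag}(1,-a_I)$, $g_I(\xi,\eta)=g_I\xi\cdot\eta$ and $g_I(\xi)=g_I(\xi,\xi)$. The characteristic cones are $\Sigma_I=\{\xi\in\R^4\setminus0:g_I(\xi)=0\}$.

The function $F$ is smooth, real, and vanishes to second order at the origin. Its quadratic part $Q$ depends only on $(u',u'')$, while the higher order terms may also involve $u$. For hyperbolicity we assume \emph{one} of the following.
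\begin{enumerate}
\item[(H1)] The cones $\Sigma_I$ are pairwise disjoint. That is, $a_I-a_J$ is definite for $I\ne J$.
\item[(H2)] The derivatives $\p F^I/\p(\p_j\p_ku^J)$ are symmetric in $I,J$.
\end{enumerate}
One cannot drop both. If $\Sigma_1$ meets $\Sigma_2$, the system $\Box_1u^1=(u^1)^2\p_t^2u^2$, $\Box_2u^2=-(u^1)^2\p_t^2u^1$ is not hyperbolic where $u^1\neq0$.

To state the null condition, write $Q^I=\sum_{J,K}\sum_{d=2}^4Q^{I,d}_{JK}(u^J,u^K)$, where
$$Q^{I,d}_{JK}(v,w)=Q^{I,d}_{KJ}(w,v)=\sum_{\substack{1\le|\alpha|,|\beta|\le2\\|\alpha|+|\beta|=d}}c_{\alpha\beta}\,\p^\alpha v\,\p^\beta w$$
has symbol $\fm^{I,d}_{JK}(\eta,\zeta)=\sum c_{\alpha\beta}\eta^\alpha\zeta^\beta$. Call $(\eta,\zeta)\in\Sigma_J\times\Sigma_K$ \emph{resonant} if $g_J\eta$ and $g_K\zeta$ are parallel, so that the two waves have the same group velocity. We require the following for all $I,J,K,d$.
\begin{enumerate}
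\item[(N)] For each $\xi\in\Sigma_I$, we have $\fm^{I,d}_{JK}(\eta,\zeta)=0$ for all but finitely many resonant pairs with $\eta+\zeta=\xi$.
\end{enumerate}
Under (H1), such pairs exist only if $I=J=K$, and they are multiples of $\xi$. Then (N) is the usual null condition on self-interactions: $\fm^{I,d}_{II}(\xi,\xi)=0$ on $\Sigma_I$. Lemma \ref{families} makes (N) explicit in general.

Our hypothesis on the obstacle is decay of local energy with a finite loss of regularity. We assume that there is an $\ell$ such that, for each $I$, solutions of $\Box_Iv=0$, $v|_{\p\K}=0$ with $v'\in C(\R;H^\ell)$ and data supported in $\{|x|<4\}$ satisfy
\begin{equation}\label{led}
\|v'(t,\cdot)\|_{L^2(|x|<4)}\le C\jb{t}^{-2}\|v'(0,\cdot)\|_{H^\ell}.
\end{equation}
Finally, the data must satisfy the compatibility conditions to infinite order: all formal time derivatives $\p_t^ku(0,\cdot)$ vanish on $\p\K$. If $F$ is nonlinear in $\p_t^2u$, we always take $\p_t^2u(0,\cdot)$ to be the small root of the equation.

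\begin{theorem}\label{thm1}
Assume \eqref{led}, {\rm(N)}, and either {\rm(H1)} or {\rm(H2)}. There are $N$ and $\e_0>0$ such that, if $\e<\e_0$ and the smooth compatible data satisfy
\begin{equation}\label{data}
\sum_{|\alpha|\le N}\Bigl(\jb{x}^{1+|\alpha|}|\p_x^\alpha f_0|+\jb{x}^{2+|\alpha|}|\p_x^\alpha f_1|\Bigr)\le\e,\qquad x\in\Omega,
\end{equation}
then \eqref{main} has a unique global smooth solution. It satisfies
$$(1+t+|x|)|u'(t,x)|+\|u'(t,\cdot)\|_2\le C\e.$$
\end{theorem}

Metcalfe--Nakamura--Sogge \cite{MNS} proved global existence when $a_I=c_I^2\,\mathrm{Id}$ with distinct $c_I$, $F$ is linear in $u''$, and (H2) holds. In that setting (H1) is automatic. Theorem \ref{thm1} therefore removes their symmetry and quasilinearity hypotheses altogether, as well as isotropy. Their exponential decay of local energy implies \eqref{led}. Their condition on the data implies \eqref{data} with half a power of $\jb x$ to spare.

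The null condition goes back to Christodoulou \cite{Ch} and Klainerman \cite{Kl}. For multiple speeds, see Yokoyama \cite{Yo} and Sideris--Tu \cite{ST}. Trapping obstacles were first treated by Metcalfe--Sogge \cite{MS}, and later proofs in exterior domains are due to Katayama--Kubo \cite{KK} and Lindblad--Nakamura--Sogge \cite{LNS}. Helms--Metcalfe \cite{HM} remarked, for a related problem, that polynomial local decay can replace exponential decay. As far as we know, the published global results for quadratic quasilinear wave systems outside a three-dimensional obstacle all use both (H2) and rotation invariance.

For anisotropic systems without boundary, Anderson \cite{An} treated cubic equations in two dimensions, and Wang \cite{Wa} treated a three-dimensional system whose speeds agree in one direction. Klainerman--Wang \cite{KW} proved decay estimates that use only translations and scaling. The idea of stating a null condition through space-time resonances is taken from Pusateri--Shatah \cite{PS}.

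In Minkowski space, (N) is exactly the condition under which the nonlinear correction decays like a free wave.

\begin{theorem}\label{thm2}
Let $\K=\emptyset$ and assume {\rm(H1)} or {\rm(H2)}. Let $u_0$ solve $\Box u_0=0$ with data $(f_0,f_1)$. Then {\rm(N)} holds if and only if there are $N,\e_0,C$ such that \eqref{data} with $\e<\e_0$ implies that $u$ is global and
\begin{equation}\label{close}
|(u-u_0)'(t,x)|\le C\e^2(1+t)^{-1}.
\end{equation}
\end{theorem}

Section \ref{necessity} also gives a system with distinct but tangent cones and no self-interactions whose small solutions blow up, for every $\K$. Thus the null condition of \cite{MNS} cannot be carried over unchanged. We do not decide whether solutions remain global, with weaker decay, when (N) fails only at resonances where the three cones are not mutually tangent.

The proof of Theorem \ref{thm1} has two main ingredients. The first replaces the integration by parts that needs (H2). Under (H1), every real bilinear form in $w'$ and $w''$ is bounded, for solutions $w$, by the energy and the Neumann trace. We prove this with a symmetrizer in the spirit of Kreiss \cite{Kr}. The bound is linear in the coefficients of the form, so a nonsymmetric perturbation of size $\e/t$ causes only polynomial growth.

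The second replaces the rotations. We commute only with translations and $L=t\p_t+x\cdot\nabla_x$, and we measure $u'$ in $L^2$ on all space-time hyperplanes. Regularity under $L$ turns these bounds into pointwise bounds for the Fourier transform of the nonlinearity. Condition (N) improves them by a power of $t$ near $\Sigma_I$. Near the obstacle we use the modified scaling field of \cite{MS}. Terms such as $u^3$ are handled in a scale invariant $L^p$ norm, as in Pecher \cite{Pe}.

Sections 2 and 3 contain the estimates in Minkowski space and in the exterior domain. Theorem \ref{thm1} is proved in Sections 4--6, and Theorem \ref{thm2} in Section 7.

\section{Preliminary estimates in Minkowski space}

We write $X=(t,x)$ and let $\hat v$ be the space-time Fourier transform. Put $|x|_I=(a_I^{-1}x\cdot x)^{1/2}$ and $q_I=t-|x|_I$, and let $E_I$ be the forward fundamental solution of $\Box_I$. We drop the index when only one operator is involved. Let $\cC=\{t\ge1,\ |x|\le C_0t\}$, where $C_0$ is a large constant exceeding all speeds. The letters $S,T\ge1$ denote dyadic numbers, and $\sum_T\beta_T(t)=1$ is a dyadic partition of unity on $t\ge1$ with $\beta_T$ supported in $[T/2,2T]$.

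The field $L$ will count as $b$ derivatives, where $b\ge10$ is fixed in Section 3. Thus $\Gamma^\alpha=\p^\beta L^k$ has order $|\alpha|=|\beta|+bk$, and
$$|v|_m=\sum_{|\alpha|\le m}|\Gamma^\alpha v|.$$
We use $[\p,L]=\p$ and $[\Box,L]=2\Box$ without comment. Taking suprema over all affine hyperplanes $\Pi\subset\R^4$, set
$$[G]=\sup_\Pi\int_\Pi|G|,\qquad \|v\|_\tr=\sup_\Pi\|v\|_{L^2(\Pi)}.$$
A subscript $S$ restricts these norms to $S\le t\le2S$.

\subsection{Hyperplane estimates}
For every hyperplane $\Pi$ and interval $\mathcal J$,
\begin{equation}\label{arch}
|\{\zeta\in\Pi:|\zeta|\le\mu,\ g(\zeta)\in\mathcal J\}|\lesssim\mu|\mathcal J|.
\end{equation}
Indeed, $\Pi$ is foliated by translates of a plane of spatial directions. On each of these $g$ is definite, so $\{g\in\mathcal J\}$ has area $O(|\mathcal J|)$. Applying this to $g^{-1}$ shows that $\Pi\cap\cC\cap\{t\approx S,\ |q|\le\lambda\}$ has measure $O(S^2\lambda)$.

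Integrating by parts twice with $e^{-iX\cdot\zeta}=(1-iX\cdot\zeta)^{-1}(1+L)e^{-iX\cdot\zeta}$ gives
\begin{equation}\label{fourier}
|\hat G(\zeta)|\lesssim\int\jb{X\cdot\zeta}^{-2}\sum_{k\le2}|L^kG|\,dX\lesssim|\zeta|^{-1}\bigl[\,|G|_{2b}\bigr].
\end{equation}
Since $\widehat{Lv}=-(4+\zeta\cdot\p_\zeta)\hat v$, the same argument gives
\begin{equation}\label{inverse}
|v(X)|\lesssim\int\jb{X\cdot\zeta}^{-2}\sum_{k\le2}|\widehat{L^kv}|\,d\zeta\lesssim|X|^{-1}\sum_{k\le2}\bigl[\widehat{L^kv}\bigr].
\end{equation}

For a unit vector $e\in\R^4$ and $\phi\ge0$, let $\cN_e(\phi)$ be the $L^2(e^\perp)$ norm of $y\mapsto\int\phi(y+se)\,ds$. By Plancherel's theorem, $\|v\|_\tr\lesssim\sup_e\cN_e(|\hat v|)$.

\begin{lemma}\label{trace}
If $0<\delta<1/4$, then $\cN_e(|g|^{\delta-1}1_{|\zeta|\le\mu})\le C_\delta\,\mu^{1/2+2\delta}$.
\end{lemma}

\begin{proof}
By scaling take $\mu=1$. We have
\begin{equation}\label{mid}
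\cN_e(\phi)^2=2\iint\phi(\zeta+se)\phi(\zeta-se)\,d\zeta\,ds,
\end{equation}
and $g(\zeta\pm se)=y_1\pm2sy_2$ with $y_1=g(\zeta)+s^2g(e)$, $y_2=g(\zeta,e)$. By \eqref{arch}, the map $\zeta\mapsto(y_1,y_2)$ sends Lebesgue measure on the unit ball to a measure with bounded density. Integration in $y_1$ gives $C_\delta|sy_2|^{2\delta-1}$, which is locally integrable.
\end{proof}

\subsection{Pointwise and $L^p$ estimates}
Let $E_S=\phi(t/S)E$, where $\phi\in C_0^\infty$ equals $1$ on $[-8,8]$. We claim that
\begin{equation}\label{ES}
|\widehat{L^kE_S}|\lesssim W_S^{-1}\le S^{2\delta}|g|^{\delta-1},\qquad W_S(\zeta)=|g(\zeta)|+S^{-1}|\zeta|+S^{-2}.
\end{equation}
By scaling take $S=1$. The spatial Fourier transform of $E$ is $\Lambda^{-1}\sin t\Lambda$ for $t>0$, where $\Lambda^2=\zeta_0^2-g(\zeta)$. Hence $|\widehat{\phi E}|\lesssim\jb\Lambda^{-1}$. Also $|g\,\widehat{\phi E}|\lesssim1$, because $\Box(\phi E)=\delta_0+2\phi'\p_tE+\phi''E$. These two bounds give the case $k=0$. The other cases follow in the same way since $LE=-2E$.

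\begin{lemma}\label{critical}
Let $G$ be supported in $\cC$, with $[\,|G|_{4b}]_T\le1$ for $T\le8S$, and let $w=E*G$.
\begin{enumerate}
\item[(a)] If $\phi_1(t)$ is supported in $[S/4,4S]$ and $|\phi_1^{(j)}|\lesssim S^{-j}$, then $|\zeta||\widehat{\phi_1w}|\lesssim S^{3\delta}|g|^{\delta-1}$.
\item[(b)] If $2\le p<\infty$ and $S\le t\le2S$, then $\|w(t,\cdot)\|_p\lesssim S^{-1+3/p}$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $t\le4S$, $w$ equals $w_S=E_S*\sum_{T\le8S}\beta_TG$. For $k\le2$, \eqref{fourier} and the $L^1$ bound show that the transform of $L^k(\beta_TG)$ is $O(\min(T,|\zeta|^{-1}))$. Therefore
\begin{equation}\label{wS}
\sum_{k\le2}|\widehat{L^kw_S}(\zeta)|\lesssim\frac{\log(2+S\min(1,|\zeta|))}{(|\zeta|+S^{-1})W_S(\zeta)}.
\end{equation}
The denominator changes by a factor $O(\jb{S\zeta^*}^3)$ when $\zeta$ is shifted by $\zeta^*$. Convolving with $\hat\phi_1$ thus gives (a).

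For (b), frequencies below $1/S$ contribute $O(S^{-1})$ pointwise. Let $w_\mu$ be the part of $w_S$ with $|\zeta|\approx\mu\ge1/S$. By \eqref{inverse} and \eqref{arch}, $|w_\mu|\lesssim S^{-1}\log^2(2+S\mu)$ for $t\ge S$. Integrating \eqref{wS} in $\zeta_0$ gives $\|w_\mu(t,\cdot)\|_2\lesssim\mu^{-1/2}\log^2(2+S\mu)$. Thus
$$\|w_\mu(t,\cdot)\|_p\lesssim S^{-1+3/p}(S\mu)^{-1/p}\log^2(2+S\mu).$$
Now sum over dyadic $\mu$ and recall that $w$ is supported in $\cC$.
\end{proof}

A small improvement of \eqref{fourier} near the characteristic cone yields sharp decay. Let $0<\kappa\le10^{-4}$, to be fixed below, and put
\begin{equation}\label{param}
\begin{gathered}
\delta=\kappa/1000,\qquad r=T^{-1/100},\qquad R=T^{8\kappa},\\
\mathcal O_T=\{R^{-1}\le|\zeta|\le R,\ |g(\zeta)|\ge r\}.
\end{gathered}
\end{equation}

\begin{proposition}\label{decay}
Let $G$ be supported in $\cC\cap\{T/2\le t\le2T\}$. Suppose that $|G|_2\le T^{-3/2}$, $\|G\|_\tr\le T^{-1/2}$, and
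\begin{equation}\label{gain}
\sum_{k\le2}|\widehat{L^kG}(\zeta)|\le T^{-5\kappa/4}|\zeta|^{-5/4}\jb\zeta^{-5},\qquad\zeta\notin\mathcal O_T.
\end{equation}
Then $w=E*G$ satisfies $t|w'|+\|\jb q^\kappa w'\|_{\tr,S}\lesssim T^{-\kappa/8}$ for all $t$ and $S$.
\end{proposition}

\begin{proof}
By Huygens' principle, $|q|\lesssim T$ on the support of $w$. So it suffices to prove the bound $T^{-9\kappa/8}$ without the weight, for $S\le t\le2S$ and $S\ge T/4$.

Suppose first that $S\le CT^{20}$. We may replace $w$ by $w_S=E_S*G$. Choose a cutoff $\rho(\zeta)$, equal to $1$ on $\mathcal O_T$, as the product of two factors. One is radial and supported in $1/(2R)\le|\zeta|\le2R$. The other is a function of $R^2g(\zeta)/(r|\zeta|^2)$ that vanishes on $[-1/2,1/2]$. Then $(\zeta\cdot\p_\zeta)^k\rho=O(1)$. By \eqref{ES} and \eqref{gain}, for $k\le2$ the transform of $L^k(1-\rho(D))w_S'$ is
$$O\bigl(T^{-9\kappa/8}|\zeta|^{-1/4}|g|^{\delta-1}\jb\zeta^{-5}\bigr).$$
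On each dyadic shell apply \eqref{inverse} with \eqref{arch}, and Lemma \ref{trace}. Summing gives both bounds for this part.

The remainder is $\rho(D)w_S'=\mathsf k*\Box w_S$, where $\hat{\mathsf k}=-i\rho\zeta/g$. This symbol is $O(r^{-2})$, each derivative costs $O(r^{-2})$, and its support has volume $O(r^{-1})$. So $|\mathsf k|\lesssim r^{-3}\jb{r^2X}^{-j}$ for all $j$, and $\|\mathsf k\|_1\lesssim T^{0.11}$. The function $\Box w_S-G$ is $O(S)$ and is supported in $t\ge8S$, so it contributes $O(S^{-10})$. So does $G$ if $S\ge8T$. If $S<8T$, the first two hypotheses bound $t|\mathsf k*G|$ and $\|\mathsf k*G\|_\tr$ by $CT^{-0.39}$.

Now let $S\ge CT^{20}$, and change variables so that $a=\mathrm{Id}$. Kirchhoff's formula gives, with $\omega=x/|x|$,
$$w'=\frac{\mathcal R(q,\omega)}{4\pi|x|}+O(T^5S^{-2}),\qquad\mathcal R(q,\omega)=\int G'(q+\omega\cdot y,y)\,dy.$$
The transform of $\mathcal R$ in $q$ is $\widehat{G'}(\tau,-\tau\omega)$, to which \eqref{gain} applies. The one-dimensional form of the first inequality in \eqref{inverse} gives $|\mathcal R|\lesssim T^{-5\kappa/4}\jb q^{-3/4}$. Hence $|w'|\lesssim T^{-5\kappa/4}S^{-1}\jb q^{-3/4}$. The trace bound follows from the remark after \eqref{arch}.
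\end{proof}

\begin{lemma}\label{cubic}
If $4\le p<\infty$, $G$ is supported in $\cC$, and $\|G(s,\cdot)\|_{p/3}\le s^{-3+9/p}$, then $\|E*G(t,\cdot)\|_p\lesssim t^{-1+3/p}$.
\end{lemma}

\begin{proof}
By Strichartz \cite{St}, convolution with $E(\tau,\cdot)$ maps $L^{4/3}$ to $L^4$ with norm $O(\tau^{-1/2})$. On functions supported in $|y|\le C_0s$, its $L^\infty$ norm is $O(\min(\tau,s^2/\tau))$. By interpolation, $\|E*G(t,\cdot)\|_p$ is bounded by a constant times
$$\int_1^t(t-s)^{-2/p}\min\Bigl(t-s,\frac{s^2}{t-s}\Bigr)^{1-4/p}s^{-3+9/p}\,ds\lesssim t^{-1+3/p}.\qedhere$$
\end{proof}

\subsection{Null form estimates}
Fix one form $Q=Q^{I,d}_{JK}$ satisfying (N), with symbol $\fm$. Put $\omega_J(\zeta)=|g_J(\zeta)|^{\delta-1}\jb\zeta^{-5}$. In the next lemma $\delta,r,R$ are free parameters.

\begin{lemma}\label{resonance}
There is an $A\ge100$, independent of $\delta\in(0,1/4)$, with the following property. If $R^{-1}\le|\xi|\le R$ and $|g_I(\xi)|\le r\le R^{-A}$, then, with $\eta=\xi-\zeta$,
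$$\int_{|g_K(\zeta,\xi)|\le r}\frac{|\fm(\eta,\zeta)|}{|\eta||\zeta|}\,\omega_J(\eta)\,\omega_K(\zeta)\,d\zeta\le C_\delta R^{-1}.$$
\end{lemma}

\begin{proof}
\emph{Step 1: reduction to a compact set.} Let $e=\xi/|\xi|$. For $\phi\ge0$ put $\phi^*(\zeta)=\sup_{1\le\lambda\le2}\phi(\zeta/\lambda)$. Then $\phi_1*\phi_2(\xi)\le\phi_1^**\phi_2^*(\lambda\xi)$ for $1\le\lambda\le2$. Integrating in $\lambda$ and using the Schwarz inequality,
\begin{equation}\label{conv}
\phi_1*\phi_2(\xi)\le|\xi|^{-1}\cN_e(\phi_1^*)\,\cN_e(\phi_2^*).
\end{equation}
Since $|\fm|\lesssim|\eta||\zeta|\jb\eta\jb\zeta$, this and Lemma \ref{trace} settle the case of bounded $R$. They also bound by $C_\delta R^{-1}$ the contribution of the complement of the compact set
$$\mathcal D_R=\{(\xi,\zeta):R^{-1}\le|\xi|\le R,\ R^{-4}\le|\eta|,|\zeta|\le R^4,\ |\fm|\ge R^{-2}|\eta||\zeta|\}.$$

\emph{Step 2: semialgebraic facts.} We use the following; see \cite{BCR,YC}. A positive semialgebraic function of $R$ is bounded below by a power of $R$ for large $R$. In a semialgebraic family, the finite members have bounded cardinality. The members of dimension at most one that lie in a ball of radius $R^4$ are covered by $O(R^4/\epsilon)$ balls of radius $\epsilon\le1$. Finally, the coarea and Crofton formulas give:
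\begin{enumerate}
\item[(D)] Let $\Phi:\R^4\to\R^2$ have degree at most two. Suppose that $|d\Phi_1\wedge d\Phi_2|\ge\sigma$ on a set covered by $O(R^4/\epsilon)$ balls of radius $O(\epsilon)$. Then the image of Lebesgue measure on that set has density $O(R^4\epsilon/\sigma)$.
\end{enumerate}
For a polynomial $P(\xi,\zeta)\ge0$, let $Z_P(\xi)=\{\zeta:(\xi,\zeta)\in\mathcal D_R,\ P=0\}$. We also need:
\begin{enumerate}
\item[(C)] For each integer $B$ there is a $B'$ such that the following holds for large $R$. Every $\xi$ is within $R^{-B}$ of some $\xi^*$ for which $\{\zeta:(\xi,\zeta)\in\mathcal D_R,\ P\le R^{-B'}\}$ lies within $R^{-B}$ of $Z_P(\xi^*)$.
\end{enumerate}
For fixed $R$, this holds with some positive threshold in place of $R^{-B'}$. Otherwise, take a convergent sequence of offending $\xi$ with thresholds tending to zero, let $\xi^*$ be its limit, and use compactness of $\mathcal D_R$. The supremum of the admissible thresholds in $(0,1]$ is semialgebraic in $R$ by the Tarski--Seidenberg theorem. This proves (C).

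\emph{Step 3: nearly resonant pairs.} Let
$$P_1=g_I(\xi)^2+g_J(\eta)^2+g_K(\zeta)^2+|g_J\eta\wedge g_K\zeta|^2.$$
By (N), each $Z_{P_1}(\xi)$ is finite. It contains no multiple of $\xi$, for otherwise every pair $(s\xi,(1-s)\xi)$ with $s\ne0,1$ would be resonant and $\fm$ would vanish on that line. Hence $|\zeta\wedge\xi|\ge R^{-A_0}$ on $\mathcal D_R\cap\{P_1=0\}$ for some integer $A_0$.

Apply (C) with $\epsilon=R^{-B}$, $B=A_0+13$. For some $A_1$, the set $\{P_1\le R^{-A_1}\}$ is covered by $O(1)$ balls $\mathcal B$ of radius $\epsilon$. On the convex set $\mathcal B^*=\bigcup_{1\le\lambda\le2}\lambda\mathcal B$ we have $|\zeta\wedge e|\gtrsim R^{-A_0-1}$. For $\phi=|g_K|^{\delta-1}1_{\mathcal B^*}$, the midpoint $\zeta$ in \eqref{mid} lies in $\mathcal B^*$. Repeating the proof of Lemma \ref{trace} with (D) in place of \eqref{arch} gives
$$\cN_e(\phi)^2\le C_\delta R^{A_0+9}\epsilon=C_\delta R^{-4}.$$
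By \eqref{conv}, these balls contribute at most $C_\delta R^{-1}$.

\emph{Step 4: transversal pairs.} From now on $P_1>R^{-A_1}$. Let
$$P_2=g_J(\eta)^2+g_K(\zeta)^2+g_K(\zeta,\xi)^2.$$
The set $\{g_K(\zeta)=g_K(\zeta,\xi)=0\}$ is a union of at most a one-parameter family of lines $\R\theta$. On such a line, $g_J(\xi-s\theta)$ has at most two zeros unless $g_J$ vanishes on the span of $\xi$ and $\theta$. As $g_J$ is Lorentzian, that forces $\theta\in\R\xi$. Thus $\dim Z_{P_2}(\xi)\le1$.

Apply (C) with $\epsilon=R^{-A_1-9}$. For some $A_2>A_1$, the set $\{P_2\le R^{-A_2}\}$ is covered by $O(R^4/\epsilon)$ balls of radius $2\epsilon$. If $A>A_2$, then $|g_J\eta\wedge g_K\zeta|\gtrsim R^{-A_1}$ there. By (D) with $\Phi=(g_J(\eta),g_K(\zeta))$, this set contributes at most $C_\delta R^{A_1+8}\epsilon=C_\delta R^{-1}$.

\emph{Step 5: the rest.} Where $P_2>R^{-A_2}$, one of $|g_J(\eta)|$ and $|g_K(\zeta)|$ is $\gtrsim R^{-A_2}$. Integrate the other factor, using \eqref{arch}, over the slab $|g_K(\zeta,\xi)|\le r$ of width $O(rR)$. This gives $C_\delta R^{A_2+7}r$, so any $A\ge A_2+8$ will do.
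\end{proof}

We now fix $\kappa=1/(800A)$ and return to \eqref{param}, so that $r=R^{-A}$.

\begin{proposition}\label{bilinear}
Let $v,w$ be real, smooth, and supported in $\cC\cap\{T/4\le t\le4T\}$. Suppose that
\begin{equation}\label{bilhyp}
\bigl\|\jb{q_K}^\kappa|w'|_{4b}\bigr\|_\tr+T^{1/4}\bigl\||\Box_Kw|_{4b}\bigr\|_\tr+\sup_\zeta\frac{|\zeta||\hat w(\zeta)|}{\omega_K(\zeta)}\le1,
\end{equation}
and that $v$ satisfies the same bound with $J$ in place of $K$. Then
$$|\widehat{Q(v,w)}(\xi)|\lesssim T^{-3\kappa/2}(1+|\xi|^{-1})\quad\text{if } R^{-1}\le|\xi|\le R,\ |g_I(\xi)|\le r.$$
\end{proposition}

\begin{proof}
We may assume that $T$ is large. Fix $\xi$, and let $0\le\phi_0\le1$ be smooth, supported in $[-1,1]$, and equal to $1$ on $[-1/2,1/2]$. Put
$$v_2=\bigl(1-\phi_0(g_J(D,\xi)/r)\bigr)v,\qquad w_2=\bigl(1-\phi_0(g_K(D,\xi)/r)\bigr)w.$$
By Lemma \ref{resonance} and its version with $J,K$ interchanged, the transform of $Q(v,w)-Q(v_2,w_2)$ at $\xi$ is $O(R^{-1})$. This is acceptable.

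Let $e=\xi/|\xi|$, and regard $Y=g_Ke$ as a constant vector field. For $|\alpha|\le2b+1$, each component of $\Gamma^\alpha w_2'$ is a sum of terms
$$\mathcal Tz(X)=\int z(X+sr^{-1}|\xi|Y)\,d\mu(s).$$
Here $z$ is a component of some $\Gamma^\beta w'$ with $|\beta|\le2b+1$, and $\mu$ is a fixed, rapidly decreasing measure of total mass zero. Indeed, commuting with $L$ replaces a symbol $\theta(s)$ by $-s\theta'(s)$, which again vanishes at $0$. By \eqref{fourier}, the Schwarz inequality, and the same reasoning for $v_2$, it suffices to prove
\begin{equation}\label{Tz}
\int\jb{X\cdot\xi}^{-2}|\mathcal Tz|^2\,dX\lesssim T^{-3\kappa/2}(1+|\xi|^{-1}).
\end{equation}

Since $r^{-1}|\xi|\le T^{1/50}$, the shifts in $\mathcal T$ are at most $T^{1/10}$, up to a rapidly decreasing error. By \eqref{bilhyp}, the region $|X\cdot e|\ge T^{1/8}/4$ contributes $O(|\xi|^{-1}RT^{-1/8})$, and the region $|q_K|\ge T^{3/4}/4$ contributes $O(|\xi|^{-1}T^{-3\kappa/2})$. As $\mu$ has mass zero, $|\mathcal Tz|$ is at most $CT^{1/50}$ times an average of shifts of $|Yz|$. So \eqref{Tz} will follow from
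\begin{equation}\label{good}
\int\phi\,|Yz|^2\,dX\lesssim T^{-1/8},\qquad\phi=\phi_0(T^{-1/8}X\cdot e)\,\phi_0(T^{-3/4}q_K).
\end{equation}

Let $V=(1,x/|x|_K)$. On the support of $\phi z$ we have $X=tV+O(T^{3/4})$. Hence $|V\cdot e|\lesssim T^{-1/4}$ and $|V\cdot z'|\lesssim T^{-1}|Lz|+T^{-1/4}|z'|$. The form $-g_K$ is nonnegative on covectors that annihilate $V$. Apply the Schwarz inequality for this form to $z'-(V\cdot z')dt$ and $e-(V\cdot e)dt$. This gives, with a fixed constant $C_1$,
$$|Yz|^2=g_K(z',e)^2\le-C_1g_K(z')+CT^{-1/4}(|z'|^2+|Lz|^2).$$
Now $g_K(z')=\frac12\Box_K(z^2)-z\Box_Kz$ and $|\Box_K\phi|\lesssim T^{-1/4}$. Multiply by $\phi$ and integrate by parts. Since $\phi$ is supported in a slab of width $2T^{1/8}$, \eqref{bilhyp} yields \eqref{good}.
\end{proof}

\section{Preliminary estimates in the exterior domain}

Functions in this section are smooth up to the boundary and vanish for large $|x|$, locally uniformly in $t$. We shall often use the Hardy and Sobolev inequalities
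$$\|\jb x^{-1}v\|_2+\|v\|_6\lesssim\|\nabla_xv\|_2.$$

\subsection{Energy estimates}
Let $\Box_\gamma=\Box+\gamma^{jk}\p_j\p_k$, summed over $0\le j,k\le3$, where the $\gamma^{jk}=\gamma^{kj}$ are real $D\times D$ matrices. We assume that either (H1) holds or these matrices are symmetric. We begin with a lemma from linear algebra, whose dimension count goes back to Taussky--Zassenhaus \cite{TZ}.

\begin{lemma}\label{matrix}
Let $\sA$ range over the open set of real square matrices whose real eigenvalues have one-dimensional eigenspaces. Let $\sT$ range over the real antisymmetric matrices. There is a Hermitian matrix $\sS$, depending smoothly on $(\sA,\sT)$, such that
$$i(\sS\sA-\sA^t\sS)\ge i\sT.$$
\end{lemma}

\begin{proof}
The condition is convex in $\sS$, so by a partition of unity we may work near one point. After a smooth real change of basis, $\sA=\sA_1\oplus\sA_2$. At the base point $\sA_1$ has only real eigenvalues and $\sA_2$ has none. We construct $\sS$ in blocks.

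The matrix $\sA_1$, of size $k$ say, is cyclic. Hence the kernel of $\sS_{11}\mapsto\sS_{11}\sA_1-\sA_1^t\sS_{11}$ has dimension $k$. The image of the real symmetric matrices therefore has dimension at least $k(k-1)/2$, so it consists of all antisymmetric matrices. Thus we can achieve equality in the $(1,1)$ block, smoothly in the parameters.

The equation $\sS_{12}\sA_2-\sA_1^t\sS_{12}=\sT_{12}$ has a unique real solution because the spectra are disjoint. This gives equality in both off-diagonal blocks. Finally, $i\sA_2$ has no imaginary eigenvalue. By Lyapunov's theorem there is a Hermitian $\sS_0$ with $i(\sS_0\sA_2-\sA_2^t\sS_0)>0$. Take $\sS_{22}$ to be a large multiple of $\sS_0$.
\end{proof}

\begin{lemma}\label{form}
There are $k_0$ and $\delta_0>0$ such that the following holds. If $\|\gamma\|_{C^{k_0}}\le\delta_0$, $w|_{\p\K}=0$, and $\varphi(t)$ is supported in $|t-t_0|\le1$, then
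$$\Bigl|\iint\varphi\,\p_tw\cdot\gamma^{jk}\p_j\p_kw\Bigr|\lesssim\|\varphi\gamma\|_{C^{k_0}}\iint_{|t-t_0|\le2}\bigl(|w'|^2+|\Box_\gamma w|^2\bigr).$$
The constants are uniform for the dilated domains $\lambda\Omega$, $\lambda\ge1$.
\end{lemma}

\begin{proof}
For symmetric $\gamma^{jk}$ this is the usual integration by parts. Assume (H1), and suppose first that $w$ is supported in a small space-time ball. We claim that, for arbitrary real matrices $B^{jkl}(X)$,
\begin{equation}\label{comp}
\Bigl|\iint\p_lw\cdot B^{jkl}\p_j\p_kw\Bigr|\lesssim\|B\|_{C^{k_0}}\bigl(\|w\|_{H^1}+\|\Box_\gamma w\|_{L^2}+\|\p_\nu w\|_{L^2(\R\times\p\K)}\bigr)^2,
\end{equation}
where all norms are taken in space-time.

Normalize $\|B\|_{C^{k_0}}=1$. Choose spatial coordinates in which the domain is $\{y>0\}$. For an interior ball, use any half-space containing it. Extend the coefficients by composing with a smooth map into the patch. Let $D'$ denote the tangential derivatives, including $D_t$.

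By (H1) and the smallness of $\gamma$, the principal symbol of $\Box_\gamma$ has corank at most one at each nonzero real covector. The coefficient of $D_y^2$ is invertible. Thus $U=(\jb{D'}w,D_yw)$ satisfies
$$\p_yU=i\sA(X,D')U+U_1,\qquad\|U_1\|_{L^2}\lesssim\|w\|_{H^1}+\|\Box_\gamma w\|_{L^2},$$
where the first order principal symbol $\sA$ is real and as in Lemma \ref{matrix}.

Use this equation to eliminate $\p_y^2w$. Up to admissible errors, the integral in \eqref{comp} becomes the real part of a first order tangential form in $U$. Its principal symbol is $i$ times a real matrix, because there are three derivatives. Only the Hermitian part $i\sT$ of this symbol matters, and $\sT$ is real and antisymmetric.

Define $\sS$ by Lemma \ref{matrix} for $|\zeta'|=1$, and extend it to a symbol of order zero. The sharp G\aa rding inequality for systems \cite{Ho} says that a first order operator with nonnegative Hermitian principal symbol is bounded below on $L^2$. Hence, for each $y$,
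$$\operatorname{Re}(i\sT U,U)\le\frac d{dy}\operatorname{Re}(\sS U,U)+C\|U\|^2+C\|U_1\|^2.$$
Integrate in $y$ and note that $U=(0,D_yw)$ at $y=0$. Repeating the argument for $-B$ proves \eqref{comp}.

Next extend the normal $\nu$ smoothly. The Rellich identity for the diagonal operator $\Box$ gives
$$\|\p_\nu w\|^2_{L^2(\R\times\p\K)}\lesssim\|w\|_{H^1}^2+\Bigl|\iint\p_\nu w\cdot(\Box_\gamma w-\gamma^{jk}\p_j\p_kw)\Bigr|.$$
Apply \eqref{comp} to the term with $\gamma$ and absorb the resulting boundary term, as $\delta_0$ is small. This shows that the boundary norm may be omitted from \eqref{comp}.

For general $w$, take a partition $\sum\phi_i^2=1$ subordinate to small balls, and apply the result to $\phi_iw$. In interior balls, first subtract the mean of $w$. The localization errors containing $w\,\p^2w$ are integrated by parts once, without boundary terms. Poincar\'e's inequality then removes the undifferentiated $w$.
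\end{proof}

We measure linear growth of the energy by
$$\|v\|_*=\sup_{k\ge1}k^{-1}\|v\|_{L^2([k,k+1]\times\Omega)}.$$

\begin{proposition}\label{energy}
Let $w|_{\p\K}=0$, and let $\delta_0$ be small.
\begin{enumerate}
\item[(a)] If $\|\gamma\|_{C^{k_0}}\le\delta_0$ and $w$ has compact support, then for $\lambda\ge1$,
$$\lambda\|e^{-\lambda t}w'\|_{L^2_{t,x}}\lesssim\|e^{-\lambda t}\Box_\gamma w\|_{L^2_{t,x}}.$$
\item[(b)] Suppose that $\gamma,w,G,H$ are supported in $\cC$, that $\gamma=0$ for large $t$, and that $\sum_{|\beta|\le k_0}|\p^\beta\gamma|\le\delta_0/t$. If $\Box_\gamma w=G+H$ and $H=0$ for $|x|\ge2$, then
$$\|w'\|_*\lesssim\|tG\|_*+\sup_tt^{-1}\int_0^t\|\p_tH(s,\cdot)\|_2\,ds.$$
\end{enumerate}
\end{proposition}

\begin{proof}
For (a), rescale to $\lambda=1$ and pair the equation with $e^{-2t}\p_tw$. Lemma \ref{form}, applied on unit time intervals, lets us absorb the term with $\gamma$.

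For (b), call the right side $B$, and note that $\|G+H\|_*\lesssim B$. Pair the equation with $\varphi(t-k)\p_tw$, where $\varphi$ decreases from $1$ to $0$ on $[-1,2]$ and $\varphi'<0$ on $[0,1]$. In the term with $H$, integrate by parts in $t$ and use $\|w(t,\cdot)\|_{L^2(|x|<2)}\lesssim t\|w'\|_*$. Lemma \ref{form} gives
$$\|w'\|^2_{L^2([k,k+1]\times\Omega)}\lesssim k^2B\|w'\|_*+\sum_{1\le j\le k+5}\frac{\delta_0}j\,j^2\bigl(\|w'\|_*+B\bigr)^2.$$
Divide by $k^2$ and absorb. This is legitimate: $\gamma=0$ for large $t$, so the usual energy identity shows that $\|w'\|_*$ is finite when $B$ is.
\end{proof}

\subsection{Local decay estimates}
Fix a smooth $\psi(x)$ that vanishes for $|x|\le1$ and equals $1$ for $|x|\ge2$. If $\K=\emptyset$, take $\psi\equiv1$ instead and omit this subsection and all later uses of it. The field $\tilde L=t\p_t+\psi\,x\cdot\nabla_x$ preserves the boundary condition, and
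\begin{equation}\label{commute}
\Box\tilde L^kw=(\tilde L+2)^k\Box w+\sum_{i<k}\mathcal P_{ik}\tilde L^iw.
\end{equation}
Here the $\mathcal P_{ik}$ are spatial operators of order two, with time independent coefficients supported in $|x|\le2$. Replacing $L$ by $\tilde L$ changes $|w|_m$ by a bounded factor.

\begin{lemma}\label{local}
There is an $\ell_0$ such that the following holds with $b=\ell_0+10$. Let $w$ be supported in $\cC$ with $w|_{\p\K}=0$, and let $0\le\sigma\le1$. If $\int\jb y^{-1}|\Box_Iw(t,y)|_{m+\ell_0}\,dy\le t^{\sigma-1}$ for all $t\ge1$, then
$$\int_S^{2S}\bigl\||w|_m\bigr\|_{L^2(|x|<3)}\,dt\lesssim S^\sigma,\qquad\sup_{|x|<3}|w(t,x)|_{m-b-2}\lesssim t^{\sigma-1}.$$
\end{lemma}

\begin{proof}
Let $G=\Box_Iw$. Suppose first that $G=0$ for $|x|\ge2$. We claim that, with $\ell_1$ depending only on $\ell$,
\begin{equation}\label{duhamel}
\sum_{|\beta|\le j}\|\p^\beta w(t,\cdot)\|_{L^2(|x|<3)}\lesssim\sum_{|\beta|\le j+\ell_1}\int_0^t\jb{t-s}^{-2}\|\p^\beta G(s,\cdot)\|_2\,ds.
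\end{equation}
Let $\mathcal A$ be $\Box_I-\p_t^2$ with Dirichlet conditions on $\Omega\cap\{|x|<4\}$. Let $\phi$ be a cutoff, supported in $|x|<4$, that equals $1$ near $\K$ and on the support of $G$. Subtracting $\phi\mathcal A^{-1}G$ from $w$ replaces $G$ by $-\phi\mathcal A^{-1}\p_t^2G-[\mathcal A,\phi]\mathcal A^{-1}G$. After $\ell$ such steps, the source satisfies $\mathcal A^iG|_{\p\K}=0$ for $i<\ell$. Then Duhamel's principle and \eqref{led} apply to $w$ and its time derivatives. Poincar\'e's inequality and elliptic regularity give \eqref{duhamel}.

In general, let $w_0=E_I*(\psi G)$. Then \eqref{duhamel} applies to $w-\psi w_0$, whose source is $(1-\psi^2)G-[\Box_I,\psi]w_0$. By Kirchhoff's formula and the support condition,
$$\int_S^{2S}\!\!\int_{|x|<4}|\p^\beta w_0|\,dx\,dt\lesssim\int_{S/C}^{2S}\!\int\jb y^{-1}|\p^\beta(\psi G)|\,dy\,ds.$$
Convolution with $\jb t^{-2}1_{t>0}$ preserves the bound $\int_S^{2S}\lesssim S^\sigma$. Together with Sobolev's lemma, this proves the first estimate when no $L$ occurs, with a fixed loss $\ell_0$. The general case follows from \eqref{commute} by induction on $k$, since $b\ge\ell_0+2$. The second estimate follows from the first, Sobolev's lemma, and $t\p_t=L-x\cdot\nabla_x$.
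\end{proof}

The last estimate is an interior form of an inequality of Klainerman--Sideris \cite{KS}.

\begin{lemma}\label{interior}
If $v$ is supported in $\cC$, then at each time
$$\|\jb x^{-1}v'\|_2\lesssim\|\Box_Iv\|_2+t^{-1}\bigl\||v'|_b\bigr\|_2+\bigl\||v|_1\bigr\|_{L^2(|x|<2)}.$$
\end{lemma}

\begin{proof}
Using $\p_t=t^{-1}(L-x\cdot\nabla_x)$ twice gives
$$|a_I^{jk}\p_j\p_kv|\lesssim|\Box_Iv|+t^{-1}|v'|_b+t^{-2}|x|^2|\nabla_x^2v|.$$
Let $\phi=\psi(x)\phi_0(|x|/(ct))$ with $c$ small. In the elliptic estimate for $\phi v$ on $\R^3$, the last term can be absorbed. As $\|v\|_2\lesssim t\|v'\|_2$, we find that $\|\nabla_x^2(\phi v)\|_2$ is bounded by the asserted right side. Hardy's inequality then controls $\jb x^{-1}\nabla_xv$ where $\phi=1$, and elsewhere the bound is immediate. Finally, $\jb x^{-1}|\p_tv|\le t^{-1}(\jb x^{-1}|Lv|+|v'|)$, and Hardy's inequality applies again.
\end{proof}

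\section{The continuity argument}

We first record the local theory. Let $\vartheta(x)=2+c\jb x$ with $c>0$ small.

\begin{theorem}\label{lwp}
{\rm(a)} Fix $m$. If $N$ is large and $\e$ is small, then \eqref{main} has a smooth solution for $0\le t\le2\vartheta(x)$, and there $|\p^\beta u|\lesssim\e\jb x^{-1-|\beta|}$ for $|\beta|\le m$. If $\K=\emptyset$, the same bounds hold for $u-u_0$ with $\e^2$ in place of $\e$.

{\rm(b)} Let $h$ be smooth and supported in $\cC$, and let $\chi(t)=\phi_0(t/(2T_*))$ with $T_*\ge1$ dyadic. Consider
\begin{equation}\label{reduced}
\Box u=\chi F(u,u',u'')+\theta h,\qquad u|_{\p\K}=0,\qquad u=0\text{ for }t\le1.
\end{equation}
There are $k_1$ and $\delta_1>0$, independent of $h$ and $T_*$, with the following property. The set of $\theta\in[0,1]$ for which there is a smooth solution with $\|u\|_{C^{k_1}(t\le16T_*)}<\delta_1$ is open. These solutions are unique, are supported in $\cC$, depend continuously on $\theta$, and form a bounded set in $C^\infty$.
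\end{theorem}

\begin{proof}
Given Proposition \ref{energy}(a), the arguments are standard (compare \cite[Chapter 7]{CP}), and we recall them. Away from $\K$ the system is strictly or symmetric hyperbolic, so the classical local theory and finite propagation speed apply. We may therefore work in a bounded domain, with a distant artificial Dirichlet boundary.

For large $\lambda$, Proposition \ref{energy}(a) is stable under lower order terms. It thus holds for the linearized operator and, with time reversed, for its adjoint. Let $P$ be either operator conjugated by the exponential weight, and put $\Lambda=(\lambda^2+D_t^2)^{1/2}$. Elliptic regularity in $x$ gives $\|\Lambda^{s-1}\p_x^2w\|\lesssim\|\Lambda^{s+1}w\|+\|\Lambda^{s-1}Pw\|$. Hence the commutators with $\Lambda^s$ can be absorbed, and
$$\lambda\|\Lambda^{s+1}w\|\lesssim\|\Lambda^sPw\|,\qquad s\in\R,\quad\lambda\ge\lambda_s.$$
By duality the linear problem has solutions with any prescribed number of time derivatives. They are regular in $x$ by ellipticity, and causal by letting $\lambda\to\infty$. Differentiating in $t$ and using the Moser product inequalities gives tame estimates.

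The Nash--Moser theorem \cite{Ha} now gives openness and continuity in (b). Uniqueness follows from the basic estimate. The higher bounds follow inductively, since the equation for $\p_t^ju$ is linear in its highest derivatives.

For (a) on a bounded set, the compatibility conditions give an approximate solution whose error vanishes to infinite order at $t=0$. Correct it in the same way. On $|x|\approx\mu\gg1$, apply the local Cauchy theory to $\mu u(\mu X)$. Its data are $O(\e)$ on a unit annulus, and its nonlinearity $\mu^3F(\mu^{-1}u,\mu^{-2}u',\mu^{-3}u'')$ is smooth uniformly in $\mu$.
\end{proof}

We use (a) to remove the data. Let $n$ be a large even integer, to be chosen in Section 6. Let $\rho$ be a smooth function of $t/\vartheta(x)$ that vanishes for $t\le\vartheta/2$ and equals $1$ for $t\ge\vartheta$. Abbreviating $F(u,u',u'')$ to $F(u)$, we see that $\rho u$ solves $\Box(\rho u)=F(\rho u)+h$, where
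$$h=[\Box,\rho]u+\rho F(u)-F(\rho u).$$
This function is determined by the local solution. It is supported in $\{\vartheta/2\le t\le\vartheta\}$, which lies in $\cC$ if $C_0$ is large, and
\begin{equation}\label{h}
|\p^\beta h|\lesssim\e\,t^{-3-|\beta|},\qquad|\beta|\le2n.
\end{equation}
It suffices to solve \eqref{reduced} for $\theta=1$ with bounds independent of $T_*$. Indeed, $\chi=1$ for $t\le T_*$, so by uniqueness these solutions agree with each other and with $\rho u$ before the cutoff acts.

From now on $u$ solves \eqref{reduced}, and we write $h$ for $\theta h$. Put $p=1/\delta$ and $n_0=n-4b$. With all norms restricted to $t\le16T_*$, define
$$M=\sum_I\sup_S\bigl\|\jb{q_I}^\kappa|(u^I)'|_n\bigr\|_{\tr,S}+\sup_t\,t^{1-3/p}\bigl\||u|_n\bigr\|_p+\sup_{t,x}\,t|u'|_{n_0}.$$
Set $M_1=M+\e$ and $M_2=M_1^2+\e$. We shall show that if $M_1$ is small, then, with constants independent of $T_*$ and $\theta$,
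\begin{enumerate}
\item[(i.)] $\cE_m:=\bigl\||u'|_m\bigr\|_*\lesssim M_1$ for $m\le3n/2$;
\item[(ii.)] $M\lesssim M_2$.
\end{enumerate}
The quantity $M$ is continuous in $\theta$, vanishes at $\theta=0$, and controls the $C^{k_1}$ norm. Hence (ii.) and Theorem \ref{lwp}(b) give a solution with $M\lesssim\e$ for every $\theta\le1$. The hyperplanes $\{t=\text{const}\}$ are among those allowed in $M$, so this proves Theorem \ref{thm1}.

\section{Proof of (i.)}

The nonlinear terms vanish for $t\ge2T_*$, so only times covered by $M$ enter in estimating them. By H\"older's inequality on $|x|\le C_0t$ and Sobolev's lemma,
\begin{equation}\label{low}
\begin{gathered}
\bigl\||u'|_n\bigr\|_2\lesssim M,\qquad|u|_{n-1}\lesssim Mt^{-1+3\delta},\\
\bigl\||u|_n\bigr\|_6\lesssim Mt^{-1/2},\qquad\bigl\|\jb x^{-1}|u|_n^2\bigr\|_2\lesssim M^2t^{-3/2}.
\end{gathered}
\end{equation}
Let $n_1=n_0-2$. Then $\||\Box u|_{n_1}\|_2\lesssim M_1/t$. Poincar\'e's inequality for $\tilde L^ku$ gives $\||u|_{n_0}\|_{L^2(|x|<2)}\lesssim M/t$. So Lemma \ref{interior} yields
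\begin{equation}\label{int}
\bigl\|\jb x^{-1}|u'|_{n_1}\bigr\|_2\lesssim M_1/t.
\end{equation}

We argue by induction on $m\le3n/2$, with $\cE_{-1}=0$. In each product below, all factors but one have order at most $3n/4+3\le n_1$. Let $\gamma^{jk}=-\chi\,\p F/\p(\p_j\p_ku)$, so that $|\gamma|_{k_0}\lesssim M/t$. For $w=\p_t^j\tilde L^ku$ with $j+bk\le m$, the chain rule and \eqref{commute} give $\Box_\gamma w=G+H$. Here $H=\p_t^j\sum_{i<k}\mathcal P_{ik}\tilde L^iu$, and on $\cC$
$$|G|\lesssim1_{t\le2T_*}\Bigl(|u'|_{n_1}|u'|_{\bar m}+|u|_{n_1}^2\bigl(|u|_{\bar m}+|u'|_{\bar m}\bigr)\Bigr)+\e t^{-3},\qquad\bar m=\max(m,n).$$
The same bound holds for $|\Box u|_{m-1}$. Use \eqref{low}, placing each factor of $|u|_{n_1}^2|u|_{\bar m}$ in $L^6$. This gives
\begin{equation}\label{G}
\|tG\|_*+\bigl\||\Box u|_{m-1}\bigr\|_*\lesssim M\cE_m+M_1.
\end{equation}

The term $H$ occurs only if $m\ge b$, and $|\p_tH|\lesssim1_{|x|\le2}|\p_tu|_{m-b+2}$. To estimate it we apply Lemma \ref{local} to $\p_tu$. The time derivative falls on $\chi$ or on a factor of $F$, so
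$$|\p_t(\chi F)|_{m-8}\lesssim\bigl(|u'|_{n_1}+|u|_{n_1}^2\bigr)|u'|_{m-2}+\bigl(|u|_{n_1}|u'|_{n_1}+t^{-1}|u|_{n_1}^2\bigr)|u|_{m-2}.$$
At each time,
$$\bigl\||u'|_{m-2}\bigr\|_2+\bigl\||u|_{m-2}\bigr\|_6+t^{-1}\bigl\||u|_{m-2}\bigr\|_2\lesssim t\,\cE_{m-1}.$$
Also, \eqref{int} implies $\|\jb x^{-1}|u'|_{n_1}\|_{3/2}\lesssim M_1t^{-1/2}$. Together with \eqref{h}, \eqref{low} and \eqref{int}, these bounds give
$$\int\jb y^{-1}|\Box\p_tu|_{m-8}\,dy\lesssim\cE_{m-1}+\e.$$
Since $m-b+2+\ell_0=m-8$, Lemma \ref{local} with $\sigma=1$ shows that
$$\int_0^t\|\p_tH\|_2\,ds\lesssim t(\cE_{m-1}+\e).$$

Proposition \ref{energy}(b) now bounds $\|w'\|_*$ by $C(M\cE_m+\cE_{m-1}+M_1)$. Elliptic regularity and \eqref{commute} give
$$\cE_m\lesssim\sum_{j+bk\le m}\|(\p_t^j\tilde L^ku)'\|_*+\bigl\||\Box u|_{m-1}\bigr\|_*+\cE_{m-1}\lesssim M\cE_m+\cE_{m-1}+M_1.$$
The left side of \eqref{G} is finite because the nonlinear terms have compact support. Hence $\cE_m$ is finite, and we can absorb $M\cE_m$. This proves (i.).

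\section{Proof of (ii.)}

\subsection{Preliminaries}
We first trade a small power of $t$ for extra derivatives. If $n$ is large, then for $t\le16T_*$,
\begin{equation}\label{interp}
\begin{gathered}
\bigl\|\jb{q_I}^\kappa|(u^I)'|_{n+40b}\bigr\|_{\tr,S}\lesssim M_1S^\delta,\\
\bigl\||u|_{n+40b}\bigr\|_p+|u|_{n+40b}\lesssim M_1t^{-1+4\delta}.
\end{gathered}
\end{equation}
To see this, let $Z$ be $L$ or some $\p_j$, with flow $\Phi_s$. For any $k\ge1$, Taylor's formula gives
$$|Zv(X)|\lesssim\tau^{-1}\sum_{i=0}^k|v(\Phi_{-i\tau}X)|+\tau^k\sup_{0\le s\le k\tau}|Z^{k+1}v(\Phi_{-s}X)|.$$
For $t\approx S$ and $|x|\ge3$, use this at most $41b$ times, with $\tau=cS^{-\delta/(41b)}$ and $c$ small, to pass from order $n+41b$ to order $n$. The flows do not increase $t$, keep these points in $\Omega$, map hyperplanes to hyperplanes, and change $\jb{q_I}$ by a bounded factor. So the main terms lose only a factor $S^\delta$ in the first two norms in $M$. By (i.), $|u|_{3n/2-2}\lesssim M_1t$. Thus the remainders are $O(M_1S^{-10})$ if $k$ is large and $n$ is large compared with $bk$. This fixes $n$.

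For $|x|\le3$, use the same formula for $\p_t$ and $t\p_t$, and the Gagliardo--Nirenberg inequality in $x$, to get the $L^p$ bound. Sobolev's lemma then gives the pointwise bound everywhere. On $|x|\le3$ that bound implies the trace bound, since a hyperplane meets $\{|x|\le3,\ t\approx S\}$ in measure $O(S)$. This proves \eqref{interp}.

Let $U=\psi u$. Then $\Box U=G_1+G_2+G_3$ on $\R^4$, where
\begin{gather*}
G_1=\chi Q(U),\qquad G_2=\psi\bigl(\chi(F-Q)(u)+h\bigr),\\
G_3=[\Box,\psi]u+\chi\bigl(\psi Q(u)-Q(U)\bigr).
\end{gather*}
Put $U_i=E*G_i$, componentwise. For $i=1,2$, \eqref{interp} and \eqref{h} give
\begin{equation}\label{sources}
|G_i|_{n+39b}\lesssim M_2t^{-2+8\delta},\qquad\bigl[\,|G_i|_{n+39b}\bigr]_S\lesssim M_2S^{12\delta}.
\end{equation}
Consequently $\||G_i|_{n+39b}\|_{\tr,S}\lesssim M_2S^{-1/2}$. The function $G_3$ is supported in $|x|\le2$, and $|G_3|_{n+39b}\lesssim M_1t^{-1+4\delta}$ for $t\le16T_*$.

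\subsection{The terms $U_1$ and $U_2$}
Let $T\le4T_*$ and $|\beta|\le n+30b$, and let $\phi_1$ be a cutoff at scale $T$ as in Lemma \ref{critical}(a). Then $\phi_1\Gamma^\beta U^K$ satisfies \eqref{bilhyp} with right side $CM_1T^{15\delta}$. For the first two terms this follows from \eqref{interp} and the bounds on the $G_i$. For the third, apply Lemma \ref{critical}(a) to $\Gamma^\beta U^K$ and its derivatives up to order five, cutting off the source between times $4T$ and $16T_*$ if $T<4T_*$. The case $T=4T_*$ is not needed, since then $\beta_TG_1=0$.

Let $|\alpha|\le n+30b$. Each $Q^{I,d}_{JK}$ is homogeneous with constant coefficients. So $\Gamma^\alpha(\beta_TG_1^I)$ is a sum of terms $\phi_1(t)Q^{I,d}_{JK}(\Gamma^\beta U^J,\Gamma^{\beta'}U^K)$. Replace each by $Q^{I,d}_{JK}(\phi_1\Gamma^\beta U^J,\phi_2\Gamma^{\beta'}U^K)$, where $\phi_2=1$ on the support of $\phi_1$. In the error, a derivative falls on $\phi_1$. By \eqref{interp}, the error has hyperplane integrals $O(M_1^2T^{-1/3})$, even after applying $L^2$. Likewise
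$$\bigl[\,|(\beta_TG_2)'|_{n+33b}\bigr]\lesssim M_2T^{-1/3},$$
the largest term being $u^2u'$, which gives $T^{-2+8\delta}T^{3/2+\delta}$.

Let $\mathcal G=\Gamma^\alpha(\beta_T(G_1^I+G_2^I))$. By Proposition \ref{bilinear} and \eqref{fourier},
$$|\hat{\mathcal G}(\xi)|\lesssim M_2T^{30\delta-3\kappa/2}(1+|\xi|^{-1})\quad\text{if }R^{-1}\le|\xi|\le R,\ |g_I(\xi)|\le r.$$
By \eqref{sources} and \eqref{fourier}, $|\hat{\mathcal G}(\xi)|\lesssim M_2T^{12\delta}|\xi|^{-1}$ for all $\xi$. For $T\ge4T_*$ only $h$ contributes, and both bounds persist. If $|\alpha|\le n+20b$, we can apply them to eight further derivatives and so insert a factor $\jb\xi^{-8}$. Since $R^{-1/4}=T^{-2\kappa}$ and $30\delta\le\kappa/4$, we obtain
$$|\hat{\mathcal G}(\xi)|\lesssim M_2T^{-5\kappa/4}|\xi|^{-5/4}\jb\xi^{-5},\qquad\xi\notin\mathcal O_T.$$
The other hypotheses of Proposition \ref{decay} follow from \eqref{sources}. Summing over $T$,
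\begin{equation}\label{U12}
t\,|(U_1^I+U_2^I)'|_{n+18b}+\bigl\|\jb{q_I}^\kappa|(U_1^I+U_2^I)'|_{n+18b}\bigr\|_{\tr,S}\lesssim M_2.
\end{equation}
Note that the summand $\e$ in $M_2$ comes only from $h$.

\subsection{The terms near the obstacle}
By \eqref{int} and H\"older's inequality, for $m\le n+30b$,
$$\int\jb y^{-1}|\Box u|_m\,dy\lesssim1_{t\le2T_*}\Bigl(\frac{M_1}t\bigl\||u'|_{m+1}\bigr\|_2+t^{2-9/p}\bigl\||u|_{m+2}\bigr\|_p^3\Bigr)+\frac\e t.$$
For $m=n-2$ this is $O(M_2t^{-1})$. For $m=n+30b$ it is $O(M_2t^{-1+3\delta})$, by \eqref{interp}. Lemma \ref{local} gives
\begin{equation}\label{near}
|u|_{n-3b}\lesssim M_2t^{-1},\qquad|u|_{n+20b}\lesssim M_2t^{-1+3\delta},\qquad|x|<3.
\end{equation}
These bounds pass to $G_3$ with a loss of two derivatives. By Kirchhoff's formula,
\begin{equation}\label{U3}
|U_3^I|_{n_0+1}\lesssim M_2\jb x^{-1}\jb{q_I}^{-1},\qquad|U_3^I|_{n+19b}\lesssim M_2\jb x^{-1}\jb{q_I}^{-1+3\delta}.
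\end{equation}
On $\cC$, the function $\jb x^{-1}\jb{q_I}^{-1+3\delta}$ has $L^p$ norm $O(t^{-1+3/p})$. Its product with $\jb{q_I}^\kappa$ has bounded trace norm. For $|x|\approx S$ this follows from the remark after \eqref{arch}. For $|x|\ll S$, use that a hyperplane meets $\{|x|\le\lambda,\ t\approx S\}$ in measure $O(S\lambda^2)$.

Since $u=U_1+U_2+U_3+(1-\psi)u$, \eqref{U12}--\eqref{U3} give
\begin{equation}\label{sharp}
t|u'|_{n_0}+\bigl\|\jb{q_I}^\kappa|(u^I)'|_{n+18b}\bigr\|_{\tr,S}+t^{1-3/p}\bigl\||u'|_{n+1}\bigr\|_p\lesssim M_2.
\end{equation}
The same holds for $U$. This controls the first and third terms of $M$.

\subsection{The $L^p$ bound}
The terms $U_3$ and $(1-\psi)u$ are covered by \eqref{near} and \eqref{U3}. By \eqref{sharp}, $[\,|G_1|_{n+4b}]_S\lesssim M_2$, now without any growth in $S$. So Lemma \ref{critical}(b) applies to $\Gamma^\alpha U_1$ for $|\alpha|\le n$. Finally, on $\cC$,
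$$|G_2|_n\lesssim(|u|_n+|u'|_{n+1})^3+\e t^{-3},$$
and hence $\||G_2|_n\|_{p/3}\lesssim M_2t^{-3+9/p}$. So Lemma \ref{cubic} applies to $\Gamma^\alpha U_2$. Altogether $t^{1-3/p}\||u|_n\|_p\lesssim M_2$. This proves (ii.) and Theorem \ref{thm1}.

\section{Necessity of the null condition}\label{necessity}

We first identify the frequencies at which (N) is a restriction.

\begin{lemma}\label{families}
Suppose that $\xi=(1,k)\in\Sigma_I$ is the sum of infinitely many resonant pairs in $\Sigma_J\times\Sigma_K$. Then one of the following holds.
\begin{enumerate}
\item[(a)] $\xi\in\Sigma_J$ and $a_Jk=a_Kk$. The pairs are $(\lambda\xi,(1-\lambda)\xi)$ with $\lambda\ne0,1$.
\item[(b)] The matrices $a_I,a_J,a_K$ are distinct, $a_Jk\cdot k>1$, and $k\otimes k=\mu a_J^{-1}+(1-\mu)a_K^{-1}$ for some $\mu$. No pair is collinear, and different pairs have different velocities.
\end{enumerate}
\end{lemma}

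\begin{proof}
A resonant pair with velocity $v$ has the form
$$\eta=\lambda(1,-a_J^{-1}v),\qquad\zeta=(1-\lambda)(1,-a_K^{-1}v),\qquad|v|_J=|v|_K=1.$$
Hence $k\cdot v=-1$. Suppose that $a_J^{-1}v=a_K^{-1}v$ for one pair. Then the plane $k\cdot v=-1$ is tangent to both ellipsoids, so $v$ is unique and (a) holds.

Otherwise $a_J\ne a_K$, and $v$ determines $\lambda$. The plane then cuts the two ellipsoids in the same ellipse. In particular $a_Jk\cdot k$ and $a_Kk\cdot k$ exceed $1=a_Ik\cdot k$. The indefinite forms $a_J^{-1}-k\otimes k$ and $a_K^{-1}-k\otimes k$ have the same null cone, so they are proportional. This gives (b).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2}]
Assume (N). By the remark after \eqref{U12}, $t|(\rho u-E*h)'|\lesssim\e^2$. Next, $\rho u_0=E*h_0$ with $h_0=[\Box,\rho]u_0$. By Theorem \ref{lwp}(a), $h-h_0$ satisfies \eqref{h} with $\e^2$ in place of $\e$. The proof of \eqref{U12} therefore gives $t|(E*(h-h_0))'|\lesssim\e^2$. Theorem \ref{lwp}(a) also controls $(1-\rho)(u-u_0)$, and \eqref{close} follows.

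Conversely, assume \eqref{close}. Expand the solution to second order in the size of the data, and polarize. Let $v_1,v_2$ be complex solutions of $\Box_Jv_1=\Box_Kv_2=0$ with Schwartz data, and let $G=\sum_dQ^{I,d}_{JK}(v_1,v_2)$. We find that the solution of $\Box_Iw=G$ with zero data satisfies $|w'|\lesssim1/t$. If (N) fails, we shall contradict this by testing against a wave packet, as in Ifrim--Tataru \cite{IT}.

\emph{Step 1: the source.} Some $\fm^{I,d}_{JK}$ is nonzero on a smooth arc of resonant pairs with a fixed sum $\xi\in\Sigma_I$. After a linear change of $x$, we may assume that $a_I=\mathrm{Id}$ and $\xi=\lambda_0(1,e_1)$ with $\lambda_0>0$. Choose a pair $(\eta,\zeta)$ on such an arc, with velocity $v$. In case (a) of Lemma \ref{families}, take $\eta,\zeta$ to be positive multiples of $\xi$. In case (b), take $v\ne-e_1$. By dilating the pair, we may assume that $\sum_di^d\fm^{I,d}_{JK}(\eta,\zeta)\ne0$.

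Let $v_1,v_2$ be superpositions of plane waves whose densities are nonnegative bump functions, centered at $\eta$ and $\zeta$, with small supports. By stationary phase, $|G(s,x)|\lesssim\jb s^{-2}\jb{q_J}^{-4}$, and $G$ decreases rapidly outside a small conic neighborhood of the ray $x=sv$.

For $\lambda$ near $\lambda_0$, the integral $\int e^{-i\lambda(s+x_1)}G\,dx$ is an oscillatory integral over $k\in\R^3$ with phase $s\Phi$, where
$$\Phi=\pm\Lambda_J(k)\pm\Lambda_K(\lambda e_1-k)-\lambda,\qquad\Lambda_J(k)=(a_Jk\cdot k)^{1/2}.$$
Both $\Phi$ and $d\Phi$ vanish along the dilated arc. The Hessians of $\Lambda_J$ and $\Lambda_K$ are nonnegative of rank two, with kernels in the radial directions. If the two signs agree, $\Phi''$ thus has rank at least two. If they differ, we are in case (b), the kernels are distinct, and $\Phi''$ is indefinite. In either case the arc is a nondegenerate critical manifold of codimension two. So the integral equals $c(\lambda)s^{-1}+O(s^{-2})$, with $c$ continuous and $c(\lambda_0)\ne0$.

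Let $\theta(\sigma)=\int e^{-i\lambda\sigma}\phi(\lambda)\,d\lambda$, where $\phi\ge0$ is a narrow bump at $\lambda_0$. Then, for some $c_0\ne0$,
\begin{equation}\label{log}
\int_0^S\!\!\int G\,\theta(s+x_1)\,dx\,ds=c_0\log S+O(1).
\end{equation}

\emph{Step 2: the packet.} Write $x=(x_1,x_\perp)$ and $\omega(y)=(\sqrt{1-|y|^2},y)$. For a smooth, compactly supported probability density $\nu$ on $\R^2$ and large $t$, set
$$\Psi(s,x)=\int\theta\bigl(s+x\cdot\omega(y/\sqrt t)\bigr)\,\nu(y)\,dy.$$
Then $\Box_I\Psi=0$. For $0\le s\le t$, integration by parts in $(\lambda,\lambda y)$ gives
\begin{gather*}
|\Psi|\lesssim\jb{s+x_1}^{-4}\jb{x_\perp/\sqrt t}^{-4},\\
|\Psi-\theta(s+x_1)|\lesssim\jb{s+x_1}^{-4}\bigl(|x_\perp|/\sqrt t+|x_1|/t\bigr)\quad\text{for }|x|\lesssim t.
\end{gather*}
Moreover $\p_s\Psi=\operatorname{div}\vec\Psi$, where $\vec\Psi$ has an extra factor $\omega$ in the integrand and obeys the first bound. Green's identity therefore gives
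\begin{equation}\label{green}
\int_0^t\!\!\int G\Psi\,dx\,ds=\int(\p_tw\,\Psi+\nabla_xw\cdot\vec\Psi)(t,x)\,dx=O(1).
\end{equation}
As in \eqref{arch}, $\int_{|x|\lesssim\jb s}\jb{q_J}^{-2}\jb{s+x_1}^{-2}dx\lesssim\jb s$.

Suppose that $v\ne-e_1$. Near the ray $x=sv$ we have $|s+x_1|+|x_\perp|\gtrsim s$. So the times $s\ge\sqrt t$ contribute $O(\int_{\sqrt t}^\infty\sqrt t\,s^{-2}ds)=O(1)$ to \eqref{green}. For $s\le\sqrt t$, replacing $\Psi$ by $\theta(s+x_1)$ costs $O(1)$. This contradicts \eqref{log} with $S=\sqrt t$.

Suppose that $v=-e_1$. Then we are in case (a) and $a_Je_1=e_1$. Hence $|x_\perp|^2\lesssim s(|q_J|+|s+x_1|)$ near the ray. Replacing $\Psi$ by $\theta(s+x_1)$ for all $s\le t$ costs $O(\int_0^t(st)^{-1/2}ds)=O(1)$. This contradicts \eqref{log} with $S=t$.
\end{proof}

We end with the example announced in the introduction. The method of integrating over planes is that of Zhou \cite{Zh}.

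\begin{proposition}
Let $a_1=\mathrm{Id}$ and $a_2=\operatorname{diag}(1,c^2,c^2)$ with $0<c<1$. For every $\K$, the system $\Box_1u^1=(\p_tu^2)^2$, $\Box_2u^2=(\p_tu^1)^2$ has arbitrarily small data in $C_0^\infty(\Omega)$ with no global smooth solution.
\end{proposition}

\begin{proof}
Take $f_0=0$. Let both components of $f_1$ be nonnegative, supported in $|x-10e_1|\le1$, and positive at $10e_1$. A global solution would be supported in $|x-10e_1|\le t+1$. For $x_1\ge2$ put
$$W=\int(u^1+u^2)\,dx_\perp,\qquad Y_\pm=(\p_t\pm\p_1)W.$$
Then $(\p_t\mp\p_1)Y_\pm=\int|\p_tu|^2dx_\perp\ge0$, so $Y_+\ge0$. Let $y(t)=Y_-(t,10+t)$. Then $y(0)>0$, and $\p_tW\ge y/2$ on the line $x_1=10+t$. The corresponding slice of the support has area at most $\pi(2t+1)$. By the Schwarz inequality,
$$y'\ge\frac{y^2}{8\pi(2t+1)},$$
so $y$ blows up in finite time.
\end{proof}

\end{document}
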